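\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Pick problems of optimal size]{Shimorin's factorization from Pick problems of optimal size}
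\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E22, 47A57}
\keywords{pairs of reproducing kernels, complete Pick property, Shimorin certificate, Carath\'eodory interpolation}

\begin{abstract}
McCullough and Tsikalas proved that a complete Pick pair of diagonal holomorphic kernels satisfies Shimorin's factorization condition. We determine, for arbitrary pairs of kernels, exactly which matrix sizes must be tested to obtain such a converse. A Shimorin certificate exists as soon as the Pick problems with $n$ nodes and $m\times q$ targets are solvable for $m^2\le 2q(n-q)+1$. Pairs of holomorphic kernels on the disc show that this range is optimal. In particular, about $n/\sqrt2$ rows are needed, whereas one row suffices for a single kernel. We also show that, for every holomorphic pair, the complete Carath\'eodory property at one point is equivalent to the complete Pick property. Finally, among compact linear groups containing the circle, the multiplicity-free ones are exactly those for which every invariant kernel has a master certificate.
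\end{abstract}
\maketitle

\section{Introduction}

Pick's theorem says that points $x_1,\dots,x_n$ of the unit disc $\DD$ can be sent to numbers $w_1,\dots,w_n$ by a holomorphic function bounded by one exactly when the matrix
\[
\bigg[\frac{1-w_i\overline{w_j}}{1-x_i\overline{x_j}}\bigg]
\]
is positive (semi-definite). This is a statement about multipliers of the Hardy space. The kernels for which its analogue holds with matrix targets of all sizes, the \emph{complete Pick kernels}, were found by McCullough \cite{Mc} and Quiggin \cite{Q}. In the formulation of Agler and McCarthy \cite{AM}, the non-vanishing ones are the kernels $d(x)\overline{d(y)}/(1-p(x,y))$, where $d$ has no zeros and $p$ is a kernel with $p(x,x)<1$. To reach this form it is enough to test targets with a single row; see \cite{AM,Kn}. Our subject is what must be tested for multipliers between two different spaces.

Let $k,\ell$ be kernels on a set $X$, with Hilbert function spaces $\cH_k,\cH_\ell$. We always assume that $k(x,x)$ and $\ell(x,x)$ are non-zero. Auxiliary kernels may vanish on the diagonal. We write $f\preceq g$ if $g-f$ is positive.

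\begin{definition}
A \emph{Pick problem of size $m\times q$ with $n$ nodes} consists of distinct points $x_1,\dots,x_n\in X$ and $m\times q$ matrices $W_1,\dots,W_n$ such that
\[
\big[\ell(x_i,x_j)I_m-k(x_i,x_j)W_iW_j^*\big]_{i,j=1}^n\succeq0 .
\]
A \emph{solution} is a contractive multiplier $\Phi:\cH_k\otimes\CC^q\to\cH_\ell\otimes\CC^m$ with $\Phi(x_i)=W_i$. The pair $(k,\ell)$ has the \emph{$m\times q$ Pick property} if all Pick problems of that size have solutions. It is a \emph{complete Pick pair}, or \emph{CP pair}, if this holds for all sizes.
\end{definition}

Padding with zeros shows that the Pick property of one size implies those of all smaller sizes. For a Hermitian function $f$ on $X\times X$ with $f(z,z)>0$, put
\[
f^z(x,y)=f(x,y)-\frac{f(x,z)f(z,y)}{f(z,z)} .
\]
Thus $k^z$ is the kernel of the functions in $\cH_k$ that vanish at $z$.

\begin{definition}[{\cite[Definitions 1.2 and 3.1]{MT}}]
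A complete Pick kernel $s$ is a \emph{strong Shimorin certificate} for $(k,\ell)$ if $k=(1-h)s$ and $\ell=gs$ for some kernels $g,h$. The pair \emph{has a Shimorin certificate} if for each $z\in X$ there is a kernel $p$ with
\begin{equation}\label{cert}
k^z\preceq pk\qquad\text{and}\qquad p\ell\preceq\ell^z .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{Sh}; see also \cite[Theorem 1.3]{MT}}]\label{shim}
A pair with a strong Shimorin certificate is a CP pair.
\end{theorem}

McCullough and Tsikalas \cite[Theorems 1.4, 1.6 and 1.7]{MT} proved the converse for diagonal holomorphic kernels, that is, kernels $\sum c_\alpha x^\alpha\overline y^\alpha$ with all $c_\alpha>0$. In that class they also showed that the CP property is equivalent to a Carath\'eodory interpolation property, and that the certificate can be computed from $k$ alone. They asked about the converse for general pairs \cite[Questions 10.1 and 10.2]{MT}, and the problem is raised again in \cite{LMT}. We extend all three statements. Our main concern is the least amount of interpolation from which the converse follows.

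\subsection{Essential sizes}
Call a size $m\times q$, with $m,q\ge1$, \emph{$n$-essential} if
\[
m^2\le 2q(n-q)+1 .
\]
The \emph{components} of $\ell$ are those of the graph joining $x$ to $y$ when $\ell(x,y)\ne0$, and $\ell$ is \emph{irreducible} if there is only one. A holomorphic kernel on a domain is irreducible, because $\ell(\cdot,x)\ell(\cdot,y)$ does not vanish identically.

\begin{theorem}\label{main}
For kernels $k,\ell$ on any set $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item for every $n$, each Pick problem with $n$ nodes and of $n$-essential size has a solution;
\item $(k,\ell)$ is a CP pair;
\item $(k,\ell)$ has a Shimorin certificate.
\end{enumerate}
If $\ell$ is irreducible, they are also equivalent to the existence of a strong Shimorin certificate.
\end{theorem}

Irreducibility cannot be dropped from the last assertion \cite[Example 3.4]{MT}. The next theorem shows that the range of sizes in (i) is optimal.

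\begin{theorem}\label{sharp}
Let $m\times q$ be $n$-essential. There are non-vanishing holomorphic kernels $k,\ell$ on $\DD$ and a set $X_0\subset\DD$ of $n+1$ points such that
\begin{enumerate}[(i)]
\item every Pick problem for $(k,\ell)$ whose targets have fewer than $m$ rows, or fewer than $q$ columns, has a solution;
\item the restriction of $(k,\ell)$ to $X_0$ does not have the $m\times q$ Pick property.
\end{enumerate}
\end{theorem}

Every size is $n$-essential for large $n$. So, even for holomorphic pairs on the disc, the Pick property of one size implies that of another only by padding. On finite sets we obtain a complete answer.

\begin{corollary}\label{finite}
Let $n\ge1$ and let $\mathcal F$ be a set of sizes. The Pick properties with sizes in $\mathcal F$ together imply the CP property, for all pairs on $n+1$ points, if and only if every $n$-essential size is dominated in both coordinates by a member of $\mathcal F$. In particular, a single size $m\times q$ suffices if and only if
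\[
q\ge n\qquad\text{and}\qquad m\ge\Big\lfloor\sqrt{1+n^2/2}\,\Big\rfloor .
\]
\end{corollary}

\subsection{Carath\'eodory interpolation for holomorphic pairs}
Let $k,\ell$ be holomorphic kernels on a domain $0\in\Omega\subseteq\CC^d$. The pair has the \emph{complete Carath\'eodory property}, or \emph{CC property}, at $0$ if every matrix Taylor polynomial satisfying the natural necessary condition is the Taylor polynomial of a contractive multiplier; see Subsection~\ref{functionals}. The following theorem removes the diagonal hypothesis from \cite[Theorem 1.7]{MT}.

\begin{theorem}\label{CC}
A pair of holomorphic kernels on $\Omega$ is a CP pair if and only if it has the CC property at $0$.
\end{theorem}

\subsection{Master certificates}
Let $K$ be a closed subgroup of $U(d)$. It is \emph{multiplicity-free} if the polynomials on $\CC^d$ form a direct sum of pairwise inequivalent irreducible $K$-modules. Each summand, labelled $\lambda$, then consists of homogeneous polynomials of some degree $|\lambda|$. Let $K_\lambda$ be its reproducing kernel in the Fischer inner product. By Schur's lemma, a Hermitian power series in $(x,\overline y)$ that is invariant under the simultaneous action of $K$ has the form $f=\sum f_\lambda K_\lambda$. It is positive exactly when all $f_\lambda\ge0$.

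Given an invariant kernel $k$ with $k(0,0)=1$, define the formal series $\vartheta=\sum_{|\lambda|>0}\vartheta_\lambda K_\lambda$, by induction on $|\lambda|$, through
\begin{equation}\label{theta}
\vartheta_\lambda=\max\big\{0,\ k_\lambda-(\vartheta\cdot(k-1))_\lambda\big\}.
\end{equation}
When $K$ is the torus of diagonal matrices, this is the \emph{master certificate} of \cite[Definition 1.5]{MT}.

\begin{theorem}\label{master}
\begin{enumerate}[(i)]
\item Let $K$ be multiplicity-free, and let $k,\ell$ be invariant holomorphic kernels on an invariant domain $\Omega\ni0$, with $k(0,0)=1$. Then $(k,\ell)$ is a CP pair if and only if $((1-\vartheta)\ell)_\lambda\ge0$ for all $\lambda$. In that case $\vartheta$ is the Taylor series of a kernel on $\Omega$, and $1/(1-\vartheta)$ is a strong Shimorin certificate for $(k,\ell)$.
\item Suppose $K$ contains the scalar unitaries and is not multiplicity-free. Then there are invariant holomorphic kernels $k,\ell_0,\ell_1$ on a ball such that $(k,\ell_0)$ and $(k,\ell_1)$ are CP pairs with no common strong Shimorin certificate.
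\end{enumerate}
\end{theorem}

Part (i) allows diagonal kernels with zero coefficients. It also covers kernels on a Cartan domain that are invariant under the isotropy group, where the case $k=\ell$ was studied in \cite{EHP}. Part (ii) is modelled on the Bergman kernel example in \cite[Theorem 1.8]{MT}.

\subsection{Reader's guide}
Section~\ref{prelim} puts Pick and Carath\'eodory problems in a common language. Section~\ref{onestep} characterizes solvability at a fixed size. The one-step extension method used there is that of Agler, Quiggin \cite{Q} and Shimorin \cite{Sh}, and our induction is related to Knese's \cite{Kn}. Section~\ref{essential} proves Theorem~\ref{main} by refining the rank count of Barvinok \cite{Ba} and Pataki \cite{Pa} for extreme points of semidefinite programs. Section~\ref{examples} proves Theorem~\ref{sharp} and Corollary~\ref{finite}. Theorems~\ref{CC} and~\ref{master} are proved in Section~\ref{holo}, and Section~\ref{open} lists two questions.

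\section{Preliminaries}\label{prelim}

We use the standard theory of reproducing kernels \cite{PR} freely. Products of kernels, and of matrices indexed by points of $X$, are pointwise. For a function $u$, the symbol $u\overline u$ denotes the kernel $u(x)\overline{u(y)}$. For a finite-dimensional space $V$, we write $\Herm(V)$ for the real span of the $u\overline u$ with $u\in V$. It is the space of Hermitian matrices with range in $V$, and its dimension is $(\dim V)^2$.

\subsection{Certificates at one point}
The following is a variant of \cite[Lemmas 3.5 and 3.8]{MT}.

\begin{lemma}\label{strong}
Suppose the kernel $p$ satisfies \eqref{cert}. Then $p(z,z)=0$, $p(x,x)\le1$ on $X$, and $p(x,x)<1$ on the component of $\ell$ containing $z$. If $\ell$ is irreducible, then $s=(k-k^z)/(1-p)$ is a strong Shimorin certificate.
\end{lemma}

\begin{proof}
The first two assertions follow from $(1-p)\ell\succeq\ell-\ell^z\succeq0$. If $p(x,x)=1$, then row $x$ of $(1-p)\ell$ vanishes. So $\ell(x,y)\neq0$ forces $p(x,y)=1$, and then $p(y,y)=1$. This proves the third assertion.

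Now let $\ell$ be irreducible. Put $\Delta=k-k^z$ and $h=pk-k^z\succeq0$, so that $(1-p)k=\Delta-h$. Then $\Delta(x,x)>0$ for all $x$. As $\Delta$ has rank one, $1/\Delta$ is a kernel and $s$ is a complete Pick kernel. Finally, $k=(1-h/\Delta)s$ and $\ell/s=(1-p)\ell/\Delta\succeq0$.
\end{proof}

\subsection{Interpolation in terms of functionals}\label{functionals}
We treat two settings together. Each has an algebra $\cR$, a space $\cD$ of functionals on $\cR$, and a family of finite-dimensional subspaces of $\cD$ called \emph{levels}.
\begin{enumerate}
\item[(P)] $\cR$ consists of all functions on $X$, and $\cD$ is spanned by the evaluations $\delta_x$. The levels are the spaces $\operatorname{span}\{\delta_x:x\in F\}$ with $F$ finite, possibly empty.
\item[(C)] The kernels are holomorphic on a domain $\Omega\ni0$. The algebra $\cR$ consists of the formal power series at $0$, and $\cD$ is spanned by the coefficient functionals. The levels are the spaces of functionals of order less than $j$, for $j\ge0$. Holomorphic functions are identified with their Taylor series, and the only point $z$ considered is $z=0$.
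\end{enumerate}

The rule $(\mu f)(\phi)=\mu(f\phi)$ makes $\cD$ an $\cR$-module. We regard $\mu\in\cD^m$ as a row and write $\|\mu\|_\ell$ for its norm as a functional on $\cH_\ell\otimes\CC^m$. This is a Hilbertian seminorm. An $m\times q$ matrix $\Phi$ over $\cR$ is \emph{admissible at level $E$} if
\begin{equation}\label{adm}
\|\mu\Phi\|_k\le\|\mu\|_\ell\qquad(\mu\in E^m).
\end{equation}
The pair has the \emph{$m\times q$ property} if, for every such $E$ and $\Phi$, there is a contractive multiplier $\Psi$ with $\mu\Psi=\mu\Phi$ on $E^m$. In setting (P) this is the $m\times q$ Pick property. In setting (C), having it for all sizes is the CC property at $0$. For diagonal kernels, \eqref{adm} is the contractivity of the Carath\'eodory matrix in \cite{MT}. The more general index sets allowed there lead to the same property, by Lemma~\ref{lift} below.

Let $I_z=\ker\delta_z$ and $N_z=\delta_z\CC^q\subseteq\cD^q$. We record three elementary facts.
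\begin{enumerate}
\item[(F1)] $N_z$ is the set of elements of $\cD^q$ annihilated by $I_z$. Moreover $\|\mu\|_{k^z}=\dist(\mu,N_z)$, the distance being taken in $\|\cdot\|_k$.
\item[(F2)] A level $E$ is the dual of the algebra $\cR_E=\cR/E^\perp$. A module map $E^m\to\cD^q$ takes values in $E^q$. Its transpose is a module map $\cR_E^q\to\cR_E^m$, so it has the form $\mu\mapsto\mu\Phi$.
\item[(F3)] Each of $\cH_k$ and $\cH_\ell$ contains a unit vector that is invertible in $\cR_E$. This holds because the kernels do not vanish on the diagonal.
\end{enumerate}

\begin{lemma}\label{continue}
A matrix over $\cR$ is a contractive multiplier if and only if it is admissible at every level. In setting \textup{(C)}, an inequality $f_1\preceq f_2$ between holomorphic kernels holds on $\Omega$ if it holds between their matrices of Taylor coefficients.
\end{lemma}

\begin{proof}
Necessity is clear, and sufficiency is standard in setting (P). In setting (C), let $f\in\cH_k\otimes\CC^q$. Then $|\mu(\Phi f)|\le\|\mu\|_\ell\|f\|$ for all $\mu\in\cD^m$. By the Riesz theorem, $\Phi f$ is the Taylor series of an element of $\cH_\ell\otimes\CC^m$ of norm at most $\|f\|$. For an entry $\phi$ of $\Phi$, the meromorphic functions $(\phi f)/f$, with $0\ne f\in\cH_k$, coincide by the identity principle. Since $\cH_k$ has no common zero, they define a holomorphic function on $\Omega$ with Taylor series $\phi$.

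For the last assertion, the Riesz argument with $\Phi=1$ shows that $\cH_{f_1}$ is contractively contained in $\cH_{f_2}$.
\end{proof}

We use Parrott's lemma in the following form.

\begin{lemma}[\cite{Par}]\label{parrott}
Let $Q\subseteq Q'$ and $N\subseteq Y$ be spaces with Hilbertian seminorms, with $Q'$ and $N$ finite-dimensional. Let $S:Q'\to Y$ be linear and contractive on $Q$, and suppose that $\dist(S\mu,N)\le\|\mu\|$ on $Q'$. Then there is a contraction $T:Q'\to Y$ such that $T-S$ vanishes on $Q$ and takes values in $N$.
\end{lemma}

For norms this is the usual completion of a $2\times2$ block matrix. For seminorms, apply it modulo null vectors and lift the correction term linearly to $N$.

\section{One-Step Extensions at a Fixed Size}\label{onestep}

Everything in this section holds in both settings.

\begin{proposition}\label{criterion}
The pair $(k,\ell)$ has the $m\times q$ property if and only if, for every point $z$ and all $a\in\cD^m$ and $b\in\cD^q$,
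\begin{equation}\label{ineq}
\|bf\|_k\le\|af\|_\ell\ \text{ for all } f\in I_z
\quad\Longrightarrow\quad \|b\|_{k^z}\le\|a\|_{\ell^z}.
\end{equation}
\end{proposition}

The proof depends on the next lemma, which solves tangential problems without increasing the size of the matrices.

\begin{lemma}\label{lift}
Suppose $(k,\ell)$ has the $m\times q$ property. Let $Q\subseteq\cD^m$ be a finite-dimensional submodule, and let $T:Q\to\cD^q$ be a module map with $\|T\mu\|_k\le\|\mu\|_\ell$. Then $T\mu=\mu\Phi$ on $Q$ for some contractive multiplier $\Phi$.
\end{lemma}

\begin{proof}
We use induction on the dimension of a level $E$ with $Q\subseteq E^m$, the case $E=0$ being trivial. If $Q=E^m$, the conclusion is the hypothesis, by (F2). Otherwise it suffices to extend $T$, as a contractive module map, to a larger submodule of $E^m$.

There are a point $z$ with $\delta_z\in E$ and an element $\nu\in E^m\setminus Q$ with $\nu I_z\subseteq Q$. In setting (P), take $\nu$ supported at one point. In setting (C), take $\nu$ of least order. Put $Q'=Q+\CC\nu$. The submodule $Q'I_z$ lies in $Q$, and also in $E_1^m$ for a smaller level $E_1$. By induction, some contractive multiplier $\Phi$ satisfies
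\begin{equation}\label{agree}
T(\mu f)=\mu f\Phi\qquad(\mu\in Q',\ f\in I_z).
\end{equation}
Define $S$ on $Q'$ by $S|_Q=T$ and $S\nu=\nu\Phi$. By \eqref{agree} and (F1), $S\mu-\mu\Phi\in N_z$ for all $\mu\in Q'$. Hence $\dist(S\mu,N_z)\le\|\mu\|_\ell$. Lemma~\ref{parrott} gives a contraction $T'$ on $Q'$ that extends $T$ and satisfies $T'\mu-\mu\Phi\in N_z$. For $f\in I_z$ we have $T'(\mu f)=\mu f\Phi=(T'\mu)f$. Since $\cR=\CC+I_z$, the map $T'$ is a module map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Assume the $m\times q$ property and the hypothesis of \eqref{ineq}. If $f\in I_z$ and $af=0$, then $\|bf\phi\|_k=0$ for all $\phi\in\cR$, so $bf=0$ by (F3). Thus $af\mapsto bf$ is a well-defined contractive module map on $aI_z$. Lemma~\ref{lift} and (F1) give a contractive multiplier $\Phi$ with $b-a\Phi\in N_z$. Multiplication by $\Phi$ preserves vanishing at $z$, and therefore
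\[
\|b\|_{k^z}=\|a\Phi\|_{k^z}\le\|a\|_{\ell^z}.
\]

Conversely, assume \eqref{ineq} and let $\Phi$ be admissible at level $E$. Obtain $E'$ from $E$ by adding one node $z$ in setting (P), or one order in setting (C). Then $E'I_z\subseteq E$. Applying \eqref{ineq} to $a=\mu$ and $b=\mu\Phi$ gives $\dist(\mu\Phi,N_z)\le\|\mu\|_\ell$ on $(E')^m$. Lemma~\ref{parrott} gives a contraction on $(E')^m$ that agrees with $\mu\mapsto\mu\Phi$ on $E^m$, and everywhere modulo $N_z$. As in the preceding proof, it is a module map. By (F2), the data extend admissibly to level $E'$.

In setting (C), iterate and apply Lemma~\ref{continue}. In setting (P), we obtain a solution on every finite set containing the nodes. These solutions obey $\|\Phi(x)\|^2\le\ell(x,x)/k(x,x)$. By Tychonoff's theorem they have a pointwise cluster point, which is a solution on $X$.
\end{proof}

In setting (C), the $p$ in the next statement is a formal series in $(x,\overline y)$, and positivity refers to coefficient matrices.

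\begin{proposition}\label{duality}
Fix $z$. Implication \eqref{ineq} holds for all sizes if and only if some $p\succeq0$ satisfies \eqref{cert}.
\end{proposition}

\begin{proof}
Given $p$, write $p=\sum u_j\overline{u_j}$. Since $p(z,z)=0$, each $u_j$ lies in $I_z$. Under the hypothesis of \eqref{ineq},
\[
\|b\|_{k^z}^2\le\sum\|bu_j\|_k^2\le\sum\|au_j\|_\ell^2\le\|a\|_{\ell^z}^2 .
\]

For the converse, fix a level $E\ni\delta_z$ and let $J$ be the image of $I_z$ in $\cR_E$. Then $k^z$ and $\ell^z$ define elements of $\Herm(J)$, and multiplication by $k$ or $\ell$ acts on $\Herm(J)$. Consider the convex cone
\[
\big\{(p\ell+y_1,\,-pk+y_2):\ p,y_1,y_2\in\Herm(J)\text{ positive}\big\}.
\]
By (F3), $p\ell\succeq p\,e\overline e$ with $e$ invertible. So the first coordinate bounds $p$, and the cone is closed.

Suppose that $(\ell^z,-k^z)$ is not in the cone. Separation gives positive functionals $A,B$ on $\Herm(J)$ with $B(pk)\le A(p\ell)$ for all $p\succeq0$ and $A(\ell^z)<B(k^z)$. Write $A(f\overline f)=\sum_i|a_i(f)|^2$ and $B(f\overline f)=\sum_i|b_i(f)|^2$, with $a_i,b_i\in E$. Taking $p=f\overline f$ shows that the rows $a,b$ contradict \eqref{ineq}.

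Hence \eqref{cert} has a solution at each level. The inequality $p\ell\preceq\ell$ bounds each value of $p$ in setting (P), and each coefficient in setting (C), independently of the level. A cluster point is the required $p$.
\end{proof}

\section{A Characterization by Essential Sizes}\label{essential}

We now work in setting (P). For a matrix $A$ indexed by a finite subset of $X$, put
\[
\pr fA=\sum_{x,y}f(x,y)A(x,y).
\]
If $a=\sum_x\delta_x\,a(x)\in\cD^m$ and $A(x,y)=a(x)a(y)^*$, then $\|a\|_\ell^2=\pr\ell A$. A \emph{violation at $z$} is a pair of positive matrices $A,B$ on a finite set $F\not\ni z$ such that
\[
kB\preceq\ell A\qquad\text{and}\qquad\pr{\ell^z}A<\pr{k^z}B .
\]
By Proposition~\ref{criterion}, the $m\times q$ Pick property holds if and only if there is no violation with $\rank A\le m$ and $\rank B\le q$.

\begin{lemma}\label{reduce}
Let $F$ have $n$ points, and suppose that the restriction of $(k,\ell)$ to $F$ has a Shimorin certificate. If there is a violation at $z$ on $F$, then there is one with $\rank A\le m$ and $\rank B\le q$ for some $n$-essential size $m\times q$.
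\end{lemma}

\begin{proof}
\emph{Step 1: an extreme violation.} Let $F_1,F_2,\dots$ be the components of the restriction of $\ell$ to $F$. Start with a violation $(A^\circ,B^\circ)$. Let $A^\circ_i$ be the diagonal blocks of $A^\circ$, and put $u_i=\pr{\ell-\ell^z}{A^\circ_i}$.

Consider the closed pointed cone of tuples $(A,B,C,t)$ in which $A=\bigoplus A_i$, $B$ and $C$ are positive matrices on $F$, $t\ge0$, and
\[
\ell A=kB+C,\qquad \pr{\ell-\ell^z}{A_i}=tu_i\ \text{ for all } i.
\]
On this cone define the linear functional
\[
\psi=\pr\ell A-\pr{k^z}B-t\Big(\sum_i\sqrt{u_i}\Big)^2 .
\]
The triangle inequality gives $\pr{\ell-\ell^z}{A^\circ}\le(\sum\sqrt{u_i})^2$. So $\psi$ is negative at the tuple with $A=\bigoplus A_i^\circ$, $B=B^\circ$ and $t=1$. When $t=0$, we have $\psi=\pr{k-k^z}B+\pr1C\ge0$. Hence $\psi<0$ at some tuple $(A,B,C,1)$ spanning an extreme ray.

Number the components so that $m=\rank A_1$ is the largest rank of a block. Put $q=\rank B$ and $r=\rank C$. On each $F_i$, write $A_i(x,y)=a(x)a(y)^*$ with rows $a(x)\in\CC^m$. After a unitary rotation on each component, the vectors $\sum_{x\in F_i}\ell(x,z)a(x)$ are non-negative multiples of one unit vector. The matrix $\widetilde A(x,y)=a(x)a(y)^*$ on $F$ then satisfies $\ell\widetilde A=\ell A$ and
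\[
\pr{\ell^z}{\widetilde A}-\pr{k^z}B=\psi<0 .
\]
So $(\widetilde A,B)$ is a violation with ranks at most $m$ and $q$. In particular $m,q\ge1$. It remains to show that $m^2\le2q(n-q)+1$.

\emph{Step 2: a linear map.} On $\Herm(\ran A_1)\oplus\Herm(\ran B)\oplus\Herm(\ran C)$, define
\[
L(A',B',C')=\ell A'-kB'-C' .
\]
Suppose an element of $\ker L$ also satisfies $\pr{\ell-\ell^z}{A'}=0$. Small multiples of it, of either sign, can then be added to our tuple without changing $t$ or leaving the cone. By extremality the element is zero. Thus $\dim\ker L\le1$.

Fix $w\in F_1$, and take a kernel $p$ on $F$ satisfying \eqref{cert} at $w$. The matrices $g=(1-p)\ell$, $h=pk-k^w$ and $\Delta=k-k^w$ are positive, and $\Delta$ has rank one. Multiplying $\ell A=kB+C$ by $1-p$ gives
\begin{equation}\label{lurk}
gA+hB+pC=\Delta B+C .
\end{equation}
Choose a subspace $R\subseteq\CC^F$ of dimension $\rho=\min\{n,q+r\}$ that contains the range of the right side. By positivity, $R$ contains the ranges of $gA_1$, $hB$, $pC$, $\Delta B$ and $C$. Every $A'\in\Herm(\ran A_1)$ lies between two multiples of $A_1$, and likewise for $B'$ and $C'$. Hence
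\begin{equation}\label{inR}
(1-p)L(A',B',C')=gA'+hB'+pC'-\Delta B'-C'\in\Herm(R).
\end{equation}
By Lemma~\ref{strong}, $1-p(x,y)\ne0$ whenever $x\in F_1$.

\emph{Step 3: counting dimensions.} Put $n_1=|F_1|$ and $n_2=n-n_1$.

Suppose first that $n_2\le q$. A matrix $M$ in the range of $L$ is determined by its diagonal block on $F\setminus F_1$ together with the rows of $(1-p)M$ indexed by $F_1$. The elements of $\Herm(R)$ for which these rows vanish form $\Herm(R\cap\CC^{F\setminus F_1})$, which has dimension at least $(\rho-n_1)_+^2$. By \eqref{inR},
\[
m^2+q^2+r^2-1\le\rho^2+n_2^2-(\rho-n_1)_+^2\le\rho^2+2n_2(n-\rho).
\]
Since $r\ge\rho-q\ge0$ and $n_2\le q$, we conclude that
\[
m^2-1\le 2q(\rho-q)+2q(n-\rho)=2q(n-q).
\]

Now suppose that $n_2>q$. Let $r_1$ and $\rho_1$ be the dimensions of $\ran C\cap\CC^{F_1}$ and $R\cap\CC^{F_1}$. Since $\ran C$ has codimension at most $q$ in $R$, we have $0\le\rho_1-r_1\le q$. Restrict $L$ to triples with $B'=0$ and $C'$ supported on $F_1\times F_1$. Its values $M$ are then supported on $F_1\times F_1$, and are determined by $(1-p)M\in\Herm(R\cap\CC^{F_1})$. Thus
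\[
m^2-1\le\rho_1^2-r_1^2\le2qn_1\le2q(n-q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{criterion} and~\ref{duality} show that (ii) and (iii) are equivalent, on $X$ and on each of its subsets. Clearly (ii) implies (i).

Assume (i). We show by induction on $n$ that the restriction to every set $Y$ of $n+1$ points is a CP pair. The case $n=0$ is trivial. By the induction hypothesis, a Pick problem on a proper subset of $Y$ extends to a Pick problem with $n$ nodes in $Y$. So (i) shows that the restriction to $Y$ has the Pick property of every $n$-essential size. For each $z\in Y$, the restriction to $Y\setminus\{z\}$ has a Shimorin certificate. By Lemma~\ref{reduce} there is no violation within $Y$, which completes the induction.

A violation involves only finitely many points, so (ii) follows. The last assertion of the theorem follows from Lemma~\ref{strong} and Theorem~\ref{shim}.
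\end{proof}

\section{Every Essential Size is Needed}\label{examples}

Fix an $n$-essential size $m\times q$, and put $q'=n-q$. Then $q'\ge0$, $m^2\le2qq'+1$ and $m\le n$. When $h$ and $p$ are small and $\Delta=1$, equation \eqref{lurk} is close to $gA=B+C$. We first arrange that this simpler equation has only one solution with prescribed supports, up to a scalar. We then perturb.

\subsection{A rigid splitting}
Let $\cP_j$ denote the polynomials in one variable of degree less than $j$. We identify elements of $\Herm(\cP_n)$ with their $n\times n$ coefficient matrices. Put
\[
g_0(x,y)=(2+x\overline y)^{n-m},\qquad \cS=g_0\Herm(\cP_m)\subseteq\Herm(\cP_n).
\]
A \emph{splitting} $V=(V_+,V_-)$ is a decomposition $\cP_n=V_+\oplus V_-$ with $\dim V_+=q$ and $\dim V_-=q'$. Write
\[
\cK(V)=\cS\cap\big(\Herm(V_+)\oplus\Herm(V_-)\big).
\]

\begin{proposition}\label{rigid}
There are a splitting $V$ and a positive definite $A_0\in\Herm(\cP_m)$ such that $\cK(V)=\mathbb R\,g_0A_0$.
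\end{proposition}

All sets in the proof are semialgebraic. We use the usual rules for the real dimensions of images and fibres \cite{BCR}. The following lemma uses the diagonal construction of matrix spaces with rank bounded below from \cite{Ro,CMW}.

\begin{lemma}\label{nullity}
For $1\le j\le m$, the elements of $\cS$ of rank at most $n-j$ form a set of dimension at most $m^2-j^2$. For $j=m$ this set is $\{0\}$.
\end{lemma}

\begin{proof}
Consider a non-zero multiple of $(2+x\overline y)^{n-j}$. The outermost non-zero diagonal of its coefficient matrix lists the coefficients of a polynomial with a zero of order at least $n-j$ at $-2$. By Vandermonde's determinant, that diagonal has more than $n-j$ non-zero entries. The rows and columns through these entries form an invertible triangular matrix. So the rank exceeds $n-j$.

In the complexification of $\cS$, the multiples of $(2+x\overline y)^{n-j}$ form a subspace of dimension $j^2$. It meets the algebraic cone $\{\rank\le n-j\}$ only at $0$. That cone therefore has complex dimension at most $m^2-j^2$, and the same number bounds the real dimension of its real points.
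\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $\mathcal U$ be the open subset of $\cS$ consisting of the $g_0A$ with $A$ positive definite. Each $D\in\mathcal U$ is positive definite, so it is the reproducing kernel of an inner product on $\cP_n$. We have $D\in\cK(V)$ exactly when $V_-$ is the orthogonal complement of $V_+$ in that inner product. Thus
\[
\mathcal E=\{(D,V):D\in\mathcal U\cap\cK(V)\}
\]
is a manifold of dimension $m^2+2qq'$. The minimum $\nu$ of $\dim\cK(V)$ on $\mathcal E$ is attained on an open subset $\mathcal E'$. The splittings that occur in $\mathcal E'$ form a set $\mathcal Z$ of dimension $m^2+2qq'-\nu$. We must prove that $\nu=1$, so suppose that $\nu\ge2$.

\emph{Step 1: for $V\in\mathcal Z$, some hyperplane of $\cK(V)$ consists of matrices whose two diagonal blocks are both singular.}

In this step, products are ordinary matrix products. Take $(D,V)\in\mathcal E'$ and a basis adapted to $V$ in which $D=I$. Let $\cT$ be the space of block off-diagonal Hermitian matrices $T$ with $\tr(TS)=0$ for all $S\in\cS$. Then
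\[
\dim\cT=2qq'-(m^2-\nu)\ge1 .
\]
Let $Z$ be any matrix with $Z+Z^*\in\cS$. For small real $t$, put
\[
G_t=\big(I+t(Z+Z^*)\big)^{1/2}e^{t(Z-Z^*)/2}=I+tZ+O(t^2).
\]
Then $(G_tG_t^*,G_tV)\in\mathcal E'$. The linear map that sends $S\in\cS$ to the off-diagonal part of $G_t^{-1}S(G_t^*)^{-1}$ has kernel $\cK(G_tV)$, so its rank does not depend on $t$. Hence each $S\in\cK(V)$ lies on a smooth curve $S_t\in\cK(G_tV)$. Differentiating at $t=0$, we find that $\dot S-ZS-SZ^*$ is block diagonal, where $\dot S\in\cS$. Pairing with $T\in\cT$ gives
\[
\operatorname{Re}\tr(STZ)=0 .
\]
Taking $Z$ skew-Hermitian shows that $ST$ is Hermitian, that is, $ST=TS$. Taking $Z\in\cS$ then shows that $ST\in\cT$.

The operators $T\mapsto ST$ on $\cT$, for $S\in\cK(V)$, are therefore self-adjoint for the trace inner product. They commute, because $S_1(S_2T)=(S_2T)S_1=S_2(S_1T)$. Let $T\ne0$ be a common eigenvector, so that $ST=\chi(S)T$ for a linear functional $\chi$ with $\chi(I)=1$. On the hyperplane $\ker\chi$ we have $ST=0$. Since $T$ is Hermitian and off-diagonal, both blocks of such an $S$ are singular.

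\emph{Step 2: there are too few such matrices.}

Let $\mathcal Y$ be the set of pairs $(S,V)$ such that $V$ is a splitting, $0\ne S\in\cK(V)$, and both blocks of $S$ are singular. By Step 1,
\[
\dim\mathcal Y\ge\dim\mathcal Z+\nu-1=m^2+2qq'-1 .
\]
Now fix the nullities $i,j\ge1$ of the two blocks. By Lemma~\ref{nullity}, $i+j<m$, and $S$ ranges over a set of dimension at most $m^2-(i+j)^2$.

Given $S$, the ranges $R_\pm$ of its blocks are orthogonal complements in $\ran S$ for the non-degenerate Hermitian form induced by $S$. So $R_+$ determines $R_-$, and $R_+$ depends on at most $2(q-i)(q'-j)$ real parameters. Choosing $V_+\supseteq R_+$ and $V_-\supseteq R_-$ takes at most $2iq'+2jq$ more. The total is
\[
m^2-(i+j)^2+2qq'+2ij=m^2+2qq'-i^2-j^2\le m^2+2qq'-2,
\]
a contradiction.
\end{proof}

\subsection{The kernels}
Take $V$ and $A_0$ from Proposition~\ref{rigid}, and write $g_0A_0=B_0+C_0$. Here $B_0$ is positive definite in $\Herm(V_+)$ and $C_0$ is positive definite in $\Herm(V_-)$.

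The subspace $V_-$ of $\cP_n$ is proper. So a generic set $X_0\subset\DD$ of $n+1$ points has the following property:
\begin{equation}\label{generic}
\text{no non-zero element of $V_-$ vanishes at $n-1$ points of $X_0$.}
\end{equation}
Fix such a set and a point $o\in X_0$, and let $\omega(x)=\prod_{t\in X_0}(x-t)$. To $f\in\cP_{n+1}$ associate the functional
\[
\widehat f=\sum_{t\in X_0}\frac{f(t)}{\omega'(t)}\,\delta_t .
\]
Every functional supported on $X_0$ arises exactly once in this way. Correspondingly, $A\in\Herm(\cP_{n+1})$ gives a matrix $\widehat A$ on $X_0$ of the same rank. The sum $\sum_t t^j/\omega'(t)$ is $0$ for $j<n$ and $1$ for $j=n$. Therefore
\begin{equation}\label{annihil}
\widehat f\text{ annihilates }\cP_j\quad\Longleftrightarrow\quad f\in\cP_{n+1-j}.
\end{equation}

Let $\kappa(x,y)=\sum_{j\ge0}(j+1)^{-2}(x\overline y)^j$. Comparing coefficients gives $\kappa^2\preceq c\kappa$ for a constant $c$. So the kernels dominated by a multiple of $\kappa$ are closed under products. Let $\kappa_0$ and $\kappa_\pm$ be the reproducing kernels of the subspaces
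\[
\{\phi\in\cH_\kappa:\phi|_{X_0}=0\},\qquad
\{\phi\in\cH_\kappa:\phi(o)=0,\ \widehat f(\phi)=0\text{ for all }f\in V_\pm\}.
\]
Then $\kappa_0\preceq\kappa_\pm$. By \eqref{annihil}, $\CC+\cH_{\kappa_\pm}$ is the annihilator of $\widehat{V}_\pm$. By \eqref{generic}, no difference of two distinct evaluations lies in $\widehat V_-$, so $\cH_{\kappa_-}$ separates the points of $X_0$.

Let $u(x)=(x-o)^{n-m+1}$. For parameters $\varepsilon,\tau,\sigma\in(0,1)$, define
\begin{gather*}
p=\tau\kappa_-,\qquad h=\sigma\kappa_+,\qquad g=g_0+\sigma(\kappa_0-\varepsilon u\overline u),\\
k=\frac{1-h}{1-p},\qquad \ell=\frac g{1-p}.
\end{gather*}

\begin{proof}[Proof of Theorem~\ref{sharp}]
\emph{Step 1: $k$ and $\ell$ are kernels.} For small $\tau$, we have $|p|\le\frac12$, and $s=\sum_{j\ge0}p^j$ is dominated by a multiple of $\kappa$. The space $\cH_s$ contains the unital algebra generated by $\cH_{\kappa_-}$. This algebra contains $\cH_{\kappa_0}$ and separates the points of $X_0$. Hence $\cH_s=\cH_\kappa$ as sets, and $\kappa$ is dominated by a multiple of $s$.

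It follows that $\kappa_+s$ and $u\overline us$ are dominated by multiples of $s$. Also $g_0\succeq1$, and $|g_0|\ge1$ on $\DD\times\DD$. So we can fix $\sigma=\sigma(\tau)\le\tau$ such that, for all $\varepsilon$, the functions $k,\ell$ have no zeros and $k,\ell\succeq s/2$.

We will use the following identity. Given $z\in\DD$, put $d(x)=\sqrt{1-p(z,z)}\,/\,(1-p(x,z))$. A direct computation gives
\[
\Big(\frac f{1-p}\Big)^z=d\overline d\,\Big(f^z-\frac f{1-p}\,(1-p)^z\Big).
\]
Consequently, if $C=\ell A-kB$, then
\begin{equation}\label{identity}
\ell^zA-k^zB=d\overline d\,\big(g^zA-(1-h)^zB-(1-p)^zC\big).
\end{equation}

\emph{Step 2: there is $\varepsilon_0>0$ such that \textup{(i)} holds whenever $\varepsilon,\tau\le\varepsilon_0$.}

Suppose not. Then along a sequence with $\varepsilon,\tau\to0$ there are violations $(A,B)$, at points $z$ and on sets $F$, with $\rank A<m$ or $\rank B<q$. Put $C=\ell A-kB$ and multiply $A,B,C$ by $d\overline d$. By \eqref{identity}, the new matrices satisfy
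\begin{gather}
gA=(1-h)B+(1-p)C\quad\text{on }F\times F,\label{eqF}\\
\pr{g^z}A<\pr{(1-h)^z}B+\pr{(1-p)^z}C.\label{strict}
\end{gather}
Write $A(x,y)=a(x)a(y)^*$, and likewise for $B$ and $C$. Extend $a,b,c$ to $F\cup\{z\}$ by requiring
\[
\sum_x g(x,z)a(x)=0,\qquad\sum_xb(x)=0,\qquad\sum_xc(x)=0 .
\]
This changes neither the ranks nor \eqref{strict}. Now $\pr{g^z}A=\pr gA$. Also $\pr{(1-h)^z}B\le\pr{1-h}B=-\pr hB$, and similarly for $C$. So $\pr gA+\pr hB+\pr pC<0$. Dividing by $\sigma$, and using $\sigma\le\tau\le1$ and $\pr1B=\pr1C=0$, we obtain
\begin{equation}\label{small}
\pr{g_0+\kappa_0}A+\pr{1+\kappa_+}B+\pr{1+\kappa_-}C<\varepsilon\pr{u\overline u}A .
\end{equation}
Normalize so that $\pr\kappa{A+B+C}=1$. The right side of \eqref{small} then tends to $0$.

Regard $A$ as the positive quadratic form $\phi\mapsto\pr{\phi\overline\phi}A$ on $\cH_\kappa$, and treat $B$ and $C$ in the same way. The trace of this form is $\pr\kappa A$. If $-c\kappa\preceq f\preceq c\kappa$, then pairing with $f$ has norm at most $c$ with respect to the trace norm.

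By \eqref{small}, the traces of the three forms on the finite-codimensional subspace $\cH_{\kappa_0}$ tend to $0$. Along a subsequence they therefore converge in trace norm to forms that vanish on $\cH_{\kappa_0}$. These are given by positive matrices $\widehat A_\infty,\widehat B_\infty,\widehat C_\infty$ on $X_0$, not all zero. Since $\cH_{g_0}=\cP_{n-m+1}$, relations \eqref{small} and \eqref{annihil} give
\[
A_\infty\in\Herm(\cP_m),\qquad B_\infty\in\Herm(V_+),\qquad C_\infty\in\Herm(V_-).
\]

We may also assume that $z\to\zeta\in\overline\DD$. For a polynomial $\phi$, put $\phi_z=\phi-\phi(z)$. This function vanishes at $z$, so we can pair \eqref{eqF} with $\phi_z\overline{\phi_z}$ over $F\cup\{z\}$. The terms containing $g-g_0$, $h$ or $p$ are $O(\tau)$. In the limit,
\[
\big\langle\phi_\zeta\overline{\phi_\zeta},\ g_0\widehat A_\infty-\widehat B_\infty-\widehat C_\infty\big\rangle=0 .
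\]
All three matrices here annihilate constants, by \eqref{annihil}, so $\phi_\zeta$ may be replaced by $\phi$. Hence $g_0A_\infty=B_\infty+C_\infty$. By Proposition~\ref{rigid}, $(A_\infty,B_\infty,C_\infty)$ is a non-zero multiple of $(A_0,B_0,C_0)$. Thus $\rank A_\infty=m$ and $\rank B_\infty=q$. This is impossible, since rank cannot increase in a limit.

\emph{Step 3: \textup{(ii)} holds for $\varepsilon=\varepsilon_0$ and small $\tau$.}

Let $F=X_0\setminus\{o\}$. Restricting $\widehat f$ to $F$ identifies $\cP_n$ with $\CC^F$. Consider the equation
\[
kB+C=\ell\widehat A_0\quad\text{on }F\times F,
\]
where $B$ is Hermitian of rank $q$ and $C\in\Herm(\widehat V_-)$. As $\tau\to0$, we have $k\to1$ and $\ell\to g_0$. The limiting equation has the solution $(\widehat B_0,\widehat C_0)$.

In a basis adapted to $V$, the tangent space at $\widehat B_0$ to the Hermitian matrices of rank $q$ consists of those whose second diagonal block vanishes. So $(B,C)\mapsto B+C$ has bijective derivative at $(\widehat B_0,\widehat C_0)$. By the implicit function theorem, for small $\tau$ there are solutions $(B,C)$ tending to $(\widehat B_0,\widehat C_0)$. They are eventually positive.

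Apply \eqref{identity} with $z=o$. There $d=1$, $(1-h)^o=-h$, $(1-p)^o=-p$ and $g^o=g_0^o+\sigma(\kappa_0-\varepsilon_0u\overline u)$. The kernels $g_0^o$, $\kappa_0$, $\kappa_\pm$ and $u\overline u$ vanish when either variable is $o$, so pairings with them can be taken over $X_0$. Since $0\preceq g_0^o\preceq g_0$, we have
\[
\pr{g_0^o}{\widehat A_0}=\pr{\kappa_0}{\widehat A_0}=\pr{\kappa_+}{\widehat B_0}=\pr{\kappa_-}C=0 .
\]
On the other hand $\pr{u\overline u}{\widehat A_0}>0$, because $A_0$ is positive definite and $\widehat f(u)=1$ for $f=x^{m-1}$. Therefore
\[
\pr{\ell^o}{\widehat A_0}-\pr{k^o}B=\sigma\big(\pr{\kappa_+}B-\varepsilon_0\pr{u\overline u}{\widehat A_0}\big)<0
\]
for small $\tau$. This is a violation within $X_0$ with ranks $m$ and $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
A size that is essential for fewer than $n$ nodes is also $n$-essential, and a problem using all $n+1$ points is its own solution. So sufficiency follows from Theorem~\ref{main}.

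Suppose an $n$-essential size is dominated by no member of $\mathcal F$. Then the corresponding pair from Theorem~\ref{sharp}, restricted to $X_0$, has all the Pick properties in $\mathcal F$ and is not a CP pair.

Finally, among $n$-essential sizes the largest $q$ is $n$. The maximum of $2q(n-q)$ is $\lfloor n^2/2\rfloor$, so the largest $m$ is $\lfloor\sqrt{1+n^2/2}\rfloor$.
\end{proof}

\section{Holomorphic Pairs}\label{holo}

Throughout this section, $k$ and $\ell$ are holomorphic on a domain $\Omega\ni0$. A \emph{formal certificate} is a positive formal series $p$ that satisfies \eqref{cert} at $z=0$ in the sense of coefficient matrices.

\subsection{The CC property}

\begin{lemma}\label{formal}
The pair $(k,\ell)$ is a CP pair if and only if it has a formal certificate. Every formal certificate $p$ is the Taylor series of a holomorphic kernel on $\Omega$, and $(k-k^0)/(1-p)$ is then a strong Shimorin certificate.
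\end{lemma}

\begin{proof}
If $(k,\ell)$ is a CP pair, Theorem~\ref{main} gives a kernel $p$ satisfying \eqref{cert} at $0$. Since $p\ell\preceq\ell$, the elements of $\cH_p$ are multipliers of $\cH_\ell$, and hence holomorphic. So $p$ is a holomorphic kernel, and its Taylor series is a formal certificate.

Conversely, write a formal certificate as $p=\sum u_j\overline{u_j}$, with formal series $u_j$. Apply Lemma~\ref{continue} to the pair $(\ell,\ell)$. It shows that each finite row $(u_1,\dots,u_J)$ is a contractive multiplier on $\Omega$. Hence $\sum|u_j|^2\le1$, and $p$ is a holomorphic kernel on $\Omega$. By the last part of Lemma~\ref{continue}, \eqref{cert} holds on $\Omega$. Now apply Lemma~\ref{strong} and Theorem~\ref{shim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CC}]
By Propositions~\ref{criterion} and~\ref{duality} in setting (C), the CC property at $0$ is equivalent to the existence of a formal certificate. Lemma~\ref{formal} completes the proof.
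\end{proof}

\subsection{Existence of a master certificate}

\begin{proof}[Proof of Theorem~\ref{master}(i)]
Here $k^0=k-1$ and $\ell^0=\ell-\ell(0,0)$. Put $\eta=1-(1-\vartheta)k=\vartheta k-k^0$. Recursion \eqref{theta} says that
\[
\vartheta_\lambda\ge0,\qquad\eta_\lambda\ge0,\qquad\vartheta_\lambda\eta_\lambda=0\qquad\text{for all }\lambda .
\]
If $(1-\vartheta)\ell\succeq0$, then $\vartheta$ is a formal certificate, and Lemma~\ref{formal} gives all the stated conclusions.

Conversely, let $(k,\ell)$ be a CP pair. Averaging a formal certificate over $K$ gives an invariant formal certificate $p$. Put $h=1-(1-p)k\succeq0$ and
\[
G=\frac{1-\vartheta}{1-p}=\frac{1-\eta}{1-h}.
\]
Then $G=1-\vartheta+pG=1-\eta+hG$. For $|\lambda|>0$, one of $\vartheta_\lambda$ and $\eta_\lambda$ vanishes, so $G_\lambda$ equals $(pG)_\lambda$ or $(hG)_\lambda$. The series $p$ and $h$ are positive and have no constant term. Induction on $|\lambda|$ therefore gives $G\succeq0$. Hence $(1-\vartheta)\ell=G\cdot(1-p)\ell\succeq0$.
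\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}(ii)]
Since $K$ contains the scalars, some irreducible representation occurs twice among the homogeneous polynomials of a single degree $j$. We may assume $j\ge2$, since a repetition in degree one produces one in degree two by taking symmetric squares.

Let $\xi=\sum_ix_i\overline{y_i}$, and give the homogeneous polynomials of degree $j$ the inner product with kernel $\xi^j$. Choose two orthogonal equivalent submodules, with orthonormal bases $(f_i)$ and $(f_i')$ that correspond under a unitary intertwiner. Let $L_t$ and $L_t'$ be the sums of the kernels $v\overline v$ as $v$ runs through
\[
f_i\cosh t+f_i'\sinh t\qquad\text{and}\qquad f_i\sinh t+f_i'\cosh t,
\]
respectively. These kernels are invariant, and $L_t-L_t'=L_0-L_0'$. With $c=2^{-j}$, define on a small ball
\[
k=\frac1{1-\xi-c(L_0-L_0')},\qquad \ell_t=\frac1{1-\xi-cL_t}\quad(t=0,1).
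\]
To see that $k$ is a kernel, write
\[
\frac1k=\Big(1-\frac\xi2\Big)\Big(1-\sum_{i=1}^{j-1}\frac{\xi^i}{2^i}\Big)-c\,(L_0+\xi^j-L_0').
\]
The first term is the reciprocal of a kernel, and $L_0+\xi^j-L_0'\succeq0$. A geometric series therefore gives $k\succeq0$. Each $\ell_t$ is a complete Pick kernel, and $k=(1-h_t)\ell_t$ with $h_t=cL_t'k\succeq0$. By Theorem~\ref{shim}, both $(k,\ell_t)$ are CP pairs.

Suppose $s$ is a common strong Shimorin certificate. It has no zeros, because $k$ has none. By the proof of \cite[Proposition 3.3]{MT}, the kernel $p=s^0/s$ satisfies \eqref{cert} at $0$ for both pairs. As in Lemma~\ref{formal}, $p$ is holomorphic. Put $h=1-(1-p)k\succeq0$ and $G_t=(1-p)\ell_t\succeq1$. From $(1-h_t)G_t=1-h$ we obtain
\[
0\preceq h\preceq h+G_t-1=cL_t'\,k\,G_t .
\]
Truncate to degree at most $j$ in each of $x$ and $\overline y$. The right side becomes $cL_t'$. The ranges of $L_0'$ and $L_1'$ meet only in $0$, so the truncation of $h$ vanishes. The truncation of $p=1-(1-h)/k$ is then $\xi+c(L_0-L_0')$, which is not positive. This is a contradiction.
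\end{proof}

\section{Open Questions}\label{open}

Proposition~\ref{criterion} holds at each size in both settings. Our passage between the settings, however, goes through a certificate and so uses all sizes.

\begin{question}
For a holomorphic pair and a fixed size $m\times q$, does the Carath\'eodory property at one point imply the Pick property?
\end{question}

The proof of Theorem~\ref{master}(ii) needs two equivalent submodules of the same degree.

\begin{question}
Does Theorem~\ref{master}(ii) remain true for groups that do not contain the scalar unitaries?
\end{question}

\end{document}
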